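\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathbin{\mathsf{I}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ip}{\mathcal{I}^{+}}
\newcommand{\LD}{\mathcal{L}_{\mathsf{D}}}
\newcommand{\LI}{\mathcal{L}_{\mathsf{I}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fo}{\varphi}

\title{\textbf{The Expressive Power of\\ Propositional Independence Logic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goranko and Kuusisto proved that Propositional Independence Logic $\I$ lies
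strictly between Propositional Dependence Logic and their Kripke-style logics
$\LD$ and $\LI$. Yang and V\"a\"an\"anen left open which classes of models
independence logic defines. We give an exact characterisation. All obstacles
to definability come from models in which no two proposition symbols take all
four combinations of truth values. Over $n\geq 6$ symbols, $\I$ is therefore as
expressive as $\LD$ on models with more than $n$ worlds, and this bound is
optimal. Our criterion is a recursion on the number of worlds. It reduces to a
simple preservation condition beyond $(2+o(1))\log n/\log\log n$ worlds, which is
again optimal, and $\I$ has no normal form of bounded depth. When independence
atoms may take classical formulae as arguments, we obtain a characterisation
without recursion, in terms of two-colourings.
\end{abstract}

\section{Introduction}

The subject of this paper is the question of what can be said with
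\emph{independence atoms} in propositional team semantics. We first recall what
is known for neighbouring logics.

\subsection{Expressive completeness: brief historical notes}

Team semantics goes back to Hodges \cite{Hod97} and is the basis of Dependence
Logic \cite{Vaa07} and Independence Logic \cite{GV13}. Its formulae are
evaluated in sets of assignments, so a formula defines a class of such sets.
In the propositional case the definable classes can often be described by a
closure condition. Propositional Dependence Logic $\D$ defines exactly the
nonempty downwards closed classes \cite{YV16}. Corresponding theorems are known
for union closed classes \cite{YV17,Yan22} and for upwards closed classes
\cite{Hag26}.

\subsection{The place of Propositional Independence Logic}

Propositional Independence Logic $\I$ has been an exception. It is stronger than
$\D$, since it is not downwards closed \cite{KMSV14}. Goranko and Kuusisto
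\cite{GK16} introduced the logics $\LD$ and $\LI$ of determinacy and independence,
which have a Kripke-style semantics, and established the classification
\[
\D\ <\ \I\ <\ \LD\ \equiv\ \LI .
\]
Over a finite set of symbols, $\LD$ and $\LI$ define every class that contains the
empty model. Their proof of $\I<\LD$ shows that truth in a certain two-world model
passes to a one-world submodel. It is related to an argument of Kontinen,
M\"uller, Schnoor and Vollmer \cite{KMSV15}, who separated modal independence
logic, even with complex atoms and global disjunction, from full modal team logic.

Thus three of the four logics have a known expressive power, while $\I$ is only
bounded from above and below. Yang and V\"a\"an\"anen \cite{YV17} explicitly left its
characterisation open (for the version with unconditional atoms, which we shall
see is equally expressive). Later work, such as \cite{LV19} and \cite{HHV25},
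concerns the length of formulae and the arity of atoms. We know of no earlier
solution.

\subsection{The content and contributions of this paper}

We replace the strict inclusion $\I<\LD$ by an exact description of the classes
that $\I$ defines. Call a model \emph{thin} if no two symbols take all four
combinations of truth values in it. We define combinatorially when a class
\emph{generates} a thin model, and prove that a class is definable in $\I$ if and
only if it contains all the thin models it generates (Theorem~\ref{main}).

Several consequences follow. Over $n\geq6$ symbols, every formula of $\LD$ agrees
with a formula of $\I$ on all models with more than $n$ worlds, and $n$ cannot be
lowered. Every formula of $\I$ can be written using only unconditional atoms
$p\ind q$. Adding global disjunction makes $\I$ strictly stronger, in contrast
with $\D$, and we characterise that extension too.

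Generation is defined by recursion on the number of worlds, and one would prefer
a plain preservation condition. We determine how far this is possible. Such a
condition works for all models with at least $(2+o(1))\log n/\log\log n$ worlds,
and fails below that threshold. The failure is governed by the exact bound
$\frac{m!}{2}\sum_{k=0}^{m-2}1/k!$ for models with $m$ worlds. It follows that
$\I$ has no normal form of bounded depth.

The difficulty disappears in the logic $\Ip$ whose atoms take classical formulae
as arguments, as for instance in \cite{LV19}. Its definable classes are given by
closure under singletons together with one two-colourability condition
(Theorem~\ref{plus}).

The paper is organised as follows. Section~\ref{prelim} fixes the terminology and
Section~\ref{tools} proves the basic lemmas. Section~\ref{char} contains the
characterisation of $\I$, Section~\ref{sharp} the matching lower bounds, and
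Section~\ref{ext} the characterisation of $\Ip$. Section~\ref{ahead} lists some
remaining questions.

\section{Preliminaries and background}\label{prelim}

\subsection{Models and formulae}

Let $\Phi$ be a set of $n\geq1$ proposition symbols. A \emph{world} is a map
$\Phi\to\{0,1\}$, and $U$ is the set of all worlds. A \emph{model} (or team) is a
subset of $U$; these are the $\Phi$-models of \cite{GK16}. A \emph{class} is a set
of models. We write $X-x$ for $X\setminus\{x\}$.

The formulae of $\I$ are given by the grammar
\[
\fo::=p\mid\neg p\mid \bar p\ind_{\bar r}\bar q\mid(\fo\wedge\fo)\mid(\fo\vee\fo),
\]
where $\bar p,\bar q,\bar r$ are tuples of symbols and only $\bar r$ may be empty.
By an \emph{atom} we mean a formula $\bar p\ind_{\bar r}\bar q$. A literal is true
in $W$ if it is true in every world of $W$, and $\wedge$ has its usual meaning.
Furthermore:
\begin{itemize}
\item $W\Vdash\fo\vee\psi$ iff $W=W_1\cup W_2$ for some $W_1\Vdash\fo$ and
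$W_2\Vdash\psi$;
\item $W\Vdash\bar p\ind_{\bar r}\bar q$ iff for all $a,b\in W$ that agree on
$\bar r$, some $v\in W$ agrees with $a$ on $\bar r$ and $\bar p$, and with $b$ on
$\bar q$. We call $v$ a \emph{witness} for $(a,b)$.
\end{itemize}
The logic $\Ip$ is defined in the same way, except that the three tuples may
consist of arbitrary classical propositional formulae.

Nothing is lost by using only formulae over $\Phi$. If a formula with further
symbols defines a property that depends only on $\Phi$, we can evaluate it with
those symbols false everywhere. Literals in them then become $p\wedge\neg p$ or
$p\vee\neg p$, and they can be deleted from atoms (an atom that loses all of
$\bar p$ or $\bar q$ becomes trivially true).

The following is a routine induction on formulae.

\begin{lemma}\label{single}
Let $\fo$ be a formula of $\Ip$. Then $\emptyset\Vdash\fo$, and if $Y\Vdash\fo$ and
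$a\in Y$, then $\{a\}\Vdash\fo$.
\end{lemma}

\subsection{Downwards closed classes and forcing}

The next lemma is due to Yang and V\"a\"an\"anen \cite{YV16}. We recall the proof
because the form of the formulae will matter.

\begin{lemma}\label{down}
Every nonempty downwards closed class is definable in $\I$ using only atoms
$p\ind p$.
\end{lemma}
\begin{proof}
The formula $\bigwedge_{p\in\Phi}p\ind p$ says that $|W|\leq1$. For $X\neq\emptyset$,
a classical formula in disjunctive normal form says that $W\cap X=\emptyset$. The
disjunction of the latter with $|X|-1$ copies of the former says that
$X\not\subseteq W$. Take the conjunction of these over all $X$ outside the class.
\end{proof}

If a condition $P(W)$ holds of $\emptyset$ and passes to subsets, we write $[P(W)]$
for a formula that defines it as in Lemma~\ref{down}.

A class $\Y$ \emph{forces} a model $X$ if every formula of $\I$ that is true in all
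members of $\Y$ is true in $X$. There are finitely many classes and $\I$ has
conjunction, so the models forced by $\Y$ form the least definable class that
includes $\Y$. Hence a class is definable if and only if it contains every model
that it forces.

\subsection{Thin models}

The \emph{pattern} of a world $w$ on a pair of symbols $(p,q)$ is $(w(p),w(q))$. A
model \emph{shatters} $(p,q)$ if all four patterns occur in it. In particular, no
model shatters $(p,p)$. When counting pairs we identify $(p,q)$ with $(q,p)$.

\begin{definition}
A model is \emph{thin} if it shatters no pair. We write $X\preceq Y$ if
$X\subseteq Y$ and $Y$ shatters no pair of symbols that are both nonconstant on $X$.
\end{definition}

If $X\preceq Y$, then $X$ is thin. If $Y$ is thin, then $X\preceq Y$ for all
$X\subseteq Y$. By the Sauer--Shelah lemma \cite{Sau72}, a thin model over $n$
symbols has at most $n+1$ worlds.

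We also note that if $p$ and $q$ are both nonconstant on $X$, then two worlds of $X$
differ on both. Indeed, take two worlds that differ on $p$. If they agree on $q$,
then any world with the other value of $q$ differs on both symbols from one of them.

\section{Preserving and excluding models}\label{tools}

\subsection{What formulae preserve}

\begin{lemma}\label{atom}
Let an atom $\alpha$ of $\I$ be false in $X$. Then $\alpha$ is false in some
$\{a,b\}\subseteq X$. Moreover, there are symbols $p,q$, possibly equal, such that
$a$ and $b$ differ on both, and every model of $\alpha$ containing $a$ and $b$
shatters $(p,q)$.
\end{lemma}
\begin{proof}
Let $\alpha=\bar p\ind_{\bar r}\bar q$, and let $a,b\in X$ agree on $\bar r$ and have
no witness in $X$. As neither $b$ nor $a$ is a witness, they differ on some $p$ in
$\bar p$ and on some $q$ in $\bar q$. A model of $\alpha$ containing $a$ and $b$ has
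witnesses for $(a,b)$ and for $(b,a)$. These supply the two remaining patterns on
$(p,q)$. (If $p=q$, there is no such model.)
\end{proof}

\begin{lemma}\label{pres}
Let $\fo$ be a formula of $\I$. If $X\preceq Y$ and $Y\Vdash\fo$, then $X\Vdash\fo$.
In particular, truth in a thin model passes to all its subsets.
\end{lemma}
\begin{proof}
We use induction on $\fo$. Literals and conjunctions are immediate, and atoms are
covered by Lemma~\ref{atom}. For a disjunction, observe that if $Y=Y_1\cup Y_2$,
then $X\cap Y_k\preceq Y_k$ for $k=1,2$.
\end{proof}

\begin{lemma}\label{two}
Let a formula $\fo$ of $\Ip$ be true in $\{a\}$ and in $\{b\}$, but false in
$\{a,b\}$. Then $\fo$ contains an atom $\alpha$, false in $\{a,b\}$, such that every
model $Y\supseteq\{a,b\}$ of $\fo$ has a subset that contains $a,b$ and satisfies
$\alpha$.
\end{lemma}
\begin{proof}
We use induction on $\fo$, which cannot be a literal. The case of an atom is trivial.
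For a conjunction, pass to a conjunct that is false in $\{a,b\}$.

Let $\fo=\psi_1\vee\psi_2$. Each of $\{a\},\{b\}$ satisfies a disjunct. If, in
addition, each disjunct were satisfied by one of them, we could assign them to
different disjuncts and obtain $\{a,b\}\Vdash\fo$. So one disjunct, say $\psi_2$, is
false in both singletons. Then $\psi_1$ is true in both and false in $\{a,b\}$. If
$Y=Y_1\cup Y_2$ with $Y_k\Vdash\psi_k$, then $a,b\notin Y_2$ by Lemma~\ref{single}.
Thus $a,b\in Y_1$, and the induction hypothesis for $\psi_1$ applies.
\end{proof}

\subsection{What formulae can exclude}

For worlds $a,b$ that differ on both $p$ and $q$, put
\[
\gamma(a,b,p,q):=(p\ind q)\vee[a\notin W\text{ and }b\notin W].
\]
This formula is true in $W$ if and only if $\{a,b\}\not\subseteq W$ or $W$ shatters
$(p,q)$. Indeed, the worlds of $W\cap\{a,b\}$ must go to the first disjunct. That
disjunct holds in all singletons, and it holds in a model containing $a$ and $b$
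exactly when the model shatters $(p,q)$.

\begin{lemma}\label{thick}
If $X$ is not thin, then the class of all models other than $X$ is definable in $\I$.
\end{lemma}
\begin{proof}
Let $m=|X|$, and let $Q\subseteq X$ consist of four worlds with different patterns
on a pair $(p,q)$. Consider
\[
\bigl((p\ind q)\wedge[W\cap X\subsetneq Q]\bigr)\ \vee\ [\,|W\cap X|\leq m-3\,].
\]
No three-element subset of $Q$ satisfies $p\ind q$. So a subset of $X$ satisfying the
first disjunct has at most two worlds, and the formula is false in $X$.

Suppose $X\subsetneq W$. Choose $o\in W\setminus X$, and $z\in Q$ with the same
pattern as $o$. Then $(Q-z)\cup\{o\}$ satisfies the first disjunct, and the rest of
$W$ satisfies the second.

Suppose $X\not\subseteq W$. Choose $x\in X\setminus W$, and a set $E\subseteq Q-x$ of
two worlds that agree on $p$. Then $W\cap E$ satisfies the first disjunct. The set
$W\setminus E$ avoids $E\cup\{x\}$, so it satisfies the second.
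\end{proof}

\section{Characterising the expressive power of $\I$}\label{char}

\subsection{The characterisation}

A \emph{splitting} of a class $\Y$ along $X$ is a choice, for each $Y\in\Y$, of sets
$Y_1,Y_2$ with $Y_1\cup Y_2=Y$ and $Y\setminus X\subseteq Y_1\cap Y_2$. It yields the
classes $\Y_k=\{Y_k\mid Y\in\Y\}$. It is \emph{proper} if both $\bigcup\Y_1$ and
$\bigcup\Y_2$ meet $X$.

\begin{definition}\label{gen}
We define when $\Y$ \emph{generates} a thin model $X$, by recursion on $|X|$.
\begin{enumerate}
\item[(G1)] If $|X|\leq1$, the condition is $X\subseteq\bigcup\Y$.
\item[(G2)] If $X=\{a,b\}$ with $a\neq b$, the condition is that for all symbols
$p,q$, possibly equal, on both of which $a$ and $b$ differ, some $Y\in\Y$ includes
$X$ and does not shatter $(p,q)$.
\item[(G3)] If $|X|\geq3$, the condition is that $\Y$ generates all proper subsets
of $X$, and that for every proper splitting of $\Y$ along $X$ there is a partition of
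$X$ into nonempty sets $X_1,X_2$ such that $\Y_k$ generates $X_k$ for $k=1,2$.
\end{enumerate}
\end{definition}

Splittings are familiar from the disjunction moves of games for team logics
\cite{Vaa07,LV19}. Here, however, there is no parameter bounding the size of a
formula. The recursion descends through proper subsets of $X$, so it stops after at
most $n$ steps.

\begin{theorem}\label{main}
A class $\Y$ forces a model $X$ if and only if $X\in\Y$, or $X$ is thin and generated
by $\Y$. Consequently, a class is definable in $\I$ if and only if it contains every
thin model that it generates.
\end{theorem}
\begin{proof}
By Lemma~\ref{thick}, a model that is not thin is forced only if it belongs to $\Y$.
For thin $X$ we show, by induction on $|X|$ and for all $\Y$ at once, that forcing and
generation coincide. For $|X|\leq1$ this follows from Lemma~\ref{single} and the
formulae $[a\notin W]$.

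Let $X=\{a,b\}$. If (G2) fails for $p,q$, then $\gamma(a,b,p,q)$ is true throughout
$\Y$ and false in $X$. Conversely, assume (G2), and suppose that $\fo$ is true
throughout $\Y$ and false in $X$. Some member of $\Y$ includes $X$, so $\fo$ is true
in $\{a\}$ and $\{b\}$. Lemmas~\ref{two} and~\ref{atom} give symbols $p,q$, on both
of which $a$ and $b$ differ, such that every $Y\in\Y$ including $X$ shatters $(p,q)$.
This contradicts (G2).

Now let $|X|\geq3$, and assume first that $\Y$ forces $X$. By Lemma~\ref{pres} it
forces, and hence generates, all proper subsets of $X$. Take a proper splitting, and
let $\psi_k$ define the class of models forced by $\Y_k$. The formula
$\psi_1\vee\psi_2$ is true throughout $\Y$, and so in $X$. Thus $X=X_1\cup X_2$ with
$X_k$ forced by $\Y_k$. By Lemma~\ref{pres} we may take $X_1$ and $X_2$ disjoint. If
one of them, say $X_2$, is empty, choose $x\in X\cap\bigcup\Y_2$ and use $X-x$ and
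$\{x\}$ instead. Both parts are now proper subsets of $X$, and the induction
hypothesis gives (G3).

Assume finally that (G3) holds but $\Y$ does not force $X$. Then some formula $\fo$
has the following property:
\begin{equation}\tag{$*$}
X\nVdash\fo,\text{ and for each }Y\in\Y\text{ there is }Y'\Vdash\fo\text{ with }
Y\cap X\subseteq Y'\subseteq Y.
\end{equation}
Let $\fo$ be a shortest one. For any $\psi$, write
$\psi^\circ:=\psi\vee[W\cap X=\emptyset]$, and note that $\psi^\circ$ and $\psi$ agree
on subsets of $X$. The formula $\fo^\circ$ is true throughout $\Y$. By (G3) and the
induction hypothesis, $\fo$ is therefore true in all proper subsets of $X$. So $\fo$
is not a literal, and by Lemma~\ref{atom} it is not an atom. Nor is it a conjunction,
since a conjunct false in $X$ would satisfy $(*)$.

Hence $\fo=\psi_1\vee\psi_2$. For each $Y\in\Y$ write $Y'=Y'_1\cup Y'_2$ with
$Y'_k\Vdash\psi_k$, and put $Y_k:=Y'_k\cup(Y\setminus X)$. This is a splitting along
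$X$. It is proper: if, say, no $Y'_2$ met $X$, then $\psi_1$ would satisfy $(*)$.
Let $X_1,X_2$ be the partition given by (G3). By the induction hypothesis $\Y_k$
forces $X_k$. Since $\psi_k^\circ$ is true throughout $\Y_k$, we get
$X_k\Vdash\psi_k$. Thus $X\Vdash\fo$, a contradiction.
\end{proof}

\subsection{Eliminating the recursion for large models}

\begin{lemma}\label{few}
Let $X$ be thin with $m\geq4$ worlds. Let $P$ be a set of at most $(m-3)!$ pairs of
distinct symbols, all nonconstant on $X$. Then some formula of $\I$ is false in $X$,
true in every model that does not include $X$, and true in every model that shatters
a pair in $P$.
\end{lemma}
\begin{proof}
If $P=\emptyset$, take $[X\not\subseteq W]$. Otherwise we use induction on $m$.

Let $m=4$ and $P=\{(p,q)\}$. Choose $a,c\in X$ that differ on both $p$ and $q$. Two
worlds of $X$ have the same pattern, and one of these two, say $d$, lies outside
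$\{a,c\}$. Consider
\[
\bigl(\gamma(a,c,p,q)\wedge[d\notin W\text{ or }|W\cap X|\leq2]\bigr)\ \vee\
[\,|W\cap X|\leq1\,].
\]
A subset of $X$ satisfying the first disjunct does not contain both $a$ and $c$, so it
has at most two worlds whether or not it contains $d$. Hence the formula is false in
$X$. If $Y\supseteq X$ shatters $(p,q)$, split it into $Y-d$ and $\{d\}$. If
$X\not\subseteq W$, give one world of $W\cap X$ (if there is one) to the second
disjunct, choosing $a$ if $a\in W$. The rest of $W$ satisfies the first disjunct.

Let $m\geq5$. On each pair in $P$, the model $X$ has at most three patterns. So there
are at least $m-3$ worlds $x\in X$ such that $X-x$ has the same patterns on that pair
as $X$. As $|P|\leq(m-3)(m-4)!$, we can greedily assign each pair to such a world $x$
so that each $x$ receives a set $P_x$ of at most $(m-4)!$ pairs. Let $\theta_x$ be
the formula for $X-x$ and $P_x$, and consider
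\[
\Bigl(\bigwedge_{x\in X}\theta_x\Bigr)\ \vee\ [\,|W\cap X|\leq1\,].
\]
By Lemma~\ref{pres}, a subset of $X$ satisfying the first disjunct includes no set
$X-x$. It thus has at most $m-2$ worlds, and the formula is false in $X$. If
$X\not\subseteq W$, removing one world of $W\cap X$ (if there is one) leaves at most
$m-2$ worlds of $X$, and then every $\theta_x$ holds. If $Y\supseteq X$ shatters a
pair in $P_x$, then so does $Y-x$. Hence $Y-x$ satisfies $\theta_x$. It satisfies
$\theta_{x'}$ for $x'\neq x$ as well, because it does not include $X-x'$. So we can
split $Y$ into $Y-x$ and $\{x\}$.
\end{proof}

\begin{theorem}\label{large}
Let $X$ be thin with $m\geq4$ worlds, where $(m-3)!\geq\binom n2$. Then $\Y$ generates
$X$ if and only if $X\preceq Y$ for some $Y\in\Y$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} we may speak of forcing. One direction is Lemma~\ref{pres}. For
the other, apply Lemma~\ref{few} to the set of all pairs of distinct symbols that are
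nonconstant on $X$. The resulting formula is false in $X$ and true in every $Y$ with
$X\not\preceq Y$.
\end{proof}

\subsection{Comparing $\I$ with other logics}

\begin{corollary}\label{gap}
For every class $\C$, and thus for every formula of $\LD$ or $\LI$, some formula of
$\I$ agrees with it on all models that are not thin. If $n\geq6$, the formula can be
chosen to agree with it also on all models with more than $n$ worlds. This fails with
``at least $n$'' in place of ``more than $n$''.
\end{corollary}
\begin{proof}
Take a formula defining the class of models forced by $\C$. The first claim holds by
Theorem~\ref{main}. Let $n\geq6$, so that $(n-2)!\geq\binom n2$, and let $X$ be a thin
model with $n+1$ worlds that is forced by $\C$. By Theorem~\ref{large}, $X\preceq Y$
for some $Y\in\C$. No symbol is constant on $X$, by the Sauer--Shelah lemma for $n-1$
symbols. So $Y$ is thin, and $Y=X$.

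For the last claim, let $Y$ consist of the $n+1$ worlds that make at most one symbol
true. It is thin, so a formula true in $Y$ is true in its $n$-element subsets. Take
$\C=\{\emptyset,Y\}$.
\end{proof}

The first-order analogue of the next result is in \cite{GV14}, where quantifiers are
available.

\begin{corollary}
Every formula of $\I$ is equivalent to one whose atoms all have the form $p\ind q$.
\end{corollary}
\begin{proof}
Define forcing for this fragment in the same way as for $\I$. The proof that a forced
model belongs to $\Y$ or is generated by $\Y$ constructs formulae only from atoms
$p\ind q$, so it applies to the fragment. By Theorem~\ref{main}, a class definable in
$\I$ therefore contains every model that it forces in the sense of the fragment.
\end{proof}

The \emph{global disjunction} of two formulae is true in $W$ if one of them is true
in $W$.

\begin{corollary}
With global disjunction added, $\I$ defines exactly the nonempty classes $\C$ such
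that $X\preceq Y\in\C$ implies $X\in\C$. For $n\geq3$ this extension is strictly more
expressive than $\I$.
\end{corollary}
\begin{proof}
Lemma~\ref{pres} extends at once to global disjunction. For the converse it suffices
to show that $\{Y\}$ forces only $Y$ and the models $X\preceq Y$, since then $\C$ is a
finite union of classes definable in $\I$. Let $X\neq Y$ and $X\not\preceq Y$. If
$X\not\subseteq Y$, use $[W\subseteq Y]$. If $X$ is not thin, use Lemma~\ref{thick}.
Otherwise $Y$ shatters a pair $(p,q)$ on which two worlds $a,b\in X$ differ in both
places, and we use $\gamma(a,b,p,q)$.

For strictness, take $\{000,111,100,010\}$ and $\{000,111,100,001\}$, with any further
symbols false. Each shatters exactly one pair, and the two pairs are different. By
(G2), neither model alone forces $\{000,111\}$, but together they do. So the union of
the two classes that they force is not definable in $\I$.
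\end{proof}

Corollary~\ref{gap} also bears on compositional translations, through the counting
method of Cameron and Hodges \cite{CH01}. Let $h$ be any assignment of meanings to
formulae that is compositional for $\wedge$ and $\vee$ and determines truth in $U$.
We have $X\Vdash\fo$ if and only if
$U\Vdash(\fo\wedge[W\subseteq X])\vee[W\cap X=\emptyset]$, so inequivalent formulae
have different meanings. There are at most $(2^n+1)^{n+1}$ thin models. Hence for $\I$
the map $h$ takes at least $2^{(1-o(1))2^{2^n}}$ values, whereas a compositional
translation into $\LD$ offers only the $2^{2^n}$ sets of worlds. For $\D$ and $n=1$,
the same argument sets five classes against four sets. It shows that the
impossibility theorem of \cite[Section~6.4]{GK16} does not need its restriction on the
translations of proposition symbols.

\section{The limits of simplification}\label{sharp}

\subsection{An exact bound}

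For $m\geq2$ define
\[
f(m):=\frac{m!}{2}\sum_{k=0}^{m-2}\frac1{k!}\,.
\]
The first values are $1,6,30,160$. We have $f(m)=m\,f(m-1)+\binom m2$ for $m\geq3$,
the ratio $f(m)/m!$ is increasing, and $m!/2\leq f(m)<2\,m!$.

The \emph{weight} of a family of sets $S$, each of size at least two, is the sum of
the numbers $f(|S|)$. We use the LYM inequality \cite{Lub66}: an antichain $\N$ of
subsets of a $u$-element set satisfies $\sum_{S\in\N}\binom u{|S|}^{-1}\leq1$.

\begin{lemma}\label{anti}
Let $|X|=m\geq3$. Let $\N_1,\N_2$ be antichains of subsets of $X$ with sizes between
$2$ and $m-1$. Suppose that $(S-x)\cup(T-y)\neq X$ whenever $x\in S\in\N_1$ and
$y\in T\in\N_2$. Then the weights of $\N_1$ and $\N_2$ sum to at most $f(m)$.
\end{lemma}
\begin{proof}
For $2\leq k\leq u$, the monotonicity of $f(k)/k!$ gives
\begin{equation}\label{level}
\binom uk f(k)\leq\frac{f(u)}{(u-k)!}.
\end{equation}
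If neither antichain has a member of size $m-1$, then each has weight at most $f(m)/2$,
by \eqref{level} and the LYM inequality.

By symmetry we may now assume that $A:=\{x\mid X-x\in\N_1\}$ is nonempty. Put
$B:=X\setminus A$ and $u:=|B|\leq m-1$. The members of $\N_1$ of size $m-1$ weigh
$(m-u)f(m-1)$. If $T\in\N_2$ contained some $x\in A$ and two further elements $y,z$,
we would have $((X-x)-z)\cup(T-y)=X$. So the members of $\N_2$ that meet $A$ have
size two, and they weigh at most $\binom m2$. By the recurrence for $f$, it remains to
show that the other members weigh at most $u\,f(m-1)$ in total.

The other members of $\N_2$ are subsets of $B$. The other members of $\N_1$ include
$A$, as $\N_1$ is an antichain, and so their complements are subsets of $B$ of size at
least two. If $u\leq1$, there are no such members. Let $u\geq2$. By \eqref{level} and
the LYM inequality, those of $\N_2$ weigh at most $f(u)\leq f(m-1)$. Applying the LYM
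inequality to the complements, those of $\N_1$ weigh at most the largest of the numbers
\[
\binom ud f(m-d)\ \leq\ \binom ud\frac{(m-d)!}{(m-1)!}\,f(m-1)\ \leq\
\frac u{d!}\,f(m-1),
\]
where $2\leq d\leq\min(u,m-2)$. This is at most $(u-1)f(m-1)$.
\end{proof}

\begin{theorem}\label{cap}
Let $X$ have $m\geq2$ worlds, and let a formula $\fo$ of $\I$ be false in $X$ and true
in all its proper subsets. Then there is a set of at most $f(m)$ pairs such that every
model $Y\supseteq X$ of $\fo$ shatters one of them.
\end{theorem}
\begin{proof}
For $m=2$ this follows from Lemmas~\ref{two} and~\ref{atom}. We proceed by induction on
$m$ and, for fixed $m\geq3$, on $\fo$. The formula is not a literal or an atom. For a
conjunction, pass to a conjunct that is false in $X$.

Let $\fo=\psi_1\vee\psi_2$. Suppose that one disjunct, say $\psi_2$, is false in all
singletons of $X$. By Lemma~\ref{single}, models of $\psi_2$ avoid $X$. So $\psi_1$
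satisfies the hypothesis, and every model $Y\supseteq X$ of $\fo$ has a subset that
includes $X$ and satisfies $\psi_1$. The pairs for $\psi_1$ then serve for $\fo$.

Otherwise, let $\N_k$ consist of those minimal subsets of $X$ falsifying $\psi_k$ that
have at least two worlds. We have $X\notin\N_k$, for otherwise $X$ could be split into
a singleton satisfying the other disjunct and a remainder satisfying $\psi_k$. If
$x\in S\in\N_1$ and $y\in T\in\N_2$, then $(S-x)\cup(T-y)$ satisfies $\fo$, so it is not
$X$. Thus Lemma~\ref{anti} applies. Collect the pairs that the induction hypothesis
gives for $\psi_k$ and $S$, over all $k$ and all $S\in\N_k$. There are at most $f(m)$
of them.

Let $X\subseteq Y=Y_1\cup Y_2$ with $Y_k\Vdash\psi_k$. For some $k$, the set $X\cap Y_k$
falsifies $\psi_k$. It includes a minimal falsifying set $S$, and $S\in\N_k$ by
Lemma~\ref{single}. Hence $Y_k$, and so $Y$, shatters one of the collected pairs.
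\end{proof}

The bound is attained for every $m$.

\begin{theorem}\label{exact}
For all $m\geq2$ and $N\geq1$ there are, over a suitable $\Phi$, a thin model $X$ with
$m$ worlds and models $Y_1,\dots,Y_N\supseteq X$ with the following properties.
\begin{enumerate}
\item No pair is shattered by two of the $Y_t$.
\item The $Y_t$ together with the proper subsets of $X$ force $X$ if and only if
$N>f(m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take symbols $p_{t,i},q_{t,i}$ for $t\leq N$ and $i\leq m$. Let $x_i$ make true exactly
the symbols with second index $i$, and put $X:=\{x_1,\dots,x_m\}$. Let $O_t$ consist of
the $2m$ worlds whose only true symbol is one with first index $t$, and put
$Y_t:=X\cup O_t$. Then $X$ is thin, and $Y_t$ shatters exactly the pairs
$(p_{t,i},q_{t,i})$. This proves the first claim. Together with Theorem~\ref{cap}, it
shows that $X$ is forced if $N>f(m)$.

For the converse we prove the following by induction on $k\geq2$. If $S\subseteq X$ has
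$k$ worlds and $T$ is a set of at most $f(k)$ indices, then some formula is false in
$S$, true in all models not including $S$, and true in $S\cup O_t$ for all $t\in T$.

For $S=\{x_i,x_j\}$ and $T\subseteq\{t\}$, take $\gamma(x_i,x_j,p_{t,i},q_{t,i})$. For
$k\geq3$, use the recurrence for $f$ to distribute $T$ so that each set $S-x$ receives
at most $f(k-1)$ indices and each two-element set $E\subseteq S$ receives at most one
further index. Let $\theta_x$ and $\eta_E$ be the corresponding formulae, and consider
\[
\Bigl(\bigwedge_{x\in S}\theta_x\Bigr)\vee\Bigl(\bigwedge_E\eta_E\Bigr).
\]
By Lemma~\ref{pres}, subsets of $S$ satisfying the two disjuncts have at most $k-2$
worlds and at most one world, respectively. So the formula is false in $S$. A model not
including $S$ satisfies it by giving one of its worlds in $S$ (if it has one) to the
second disjunct. If $t$ was given to $S-x$, split $S\cup O_t$ into $(S-x)\cup O_t$ and
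$\{x\}$. If $t$ was given to $E$, split it into $S\setminus E$ and $E\cup O_t$.
\end{proof}

\subsection{The threshold for the preservation condition}

Let $\mu(n)$ be the least number such that, over $n$ symbols, the equivalence in
Theorem~\ref{large} holds for all $\Y$ and all thin $X$ with at least $\mu(n)$ worlds.

\begin{corollary}
We have $\mu(n)=(2+o(1))\log n/\log\log n$.
\end{corollary}
\begin{proof}
Since $\log m!\sim m\log m$, the upper bound follows from Theorem~\ref{large}.

For the lower bound, write $e_p$ for the world whose only true symbol is $p$. Divide
$\Phi$ into a set $R$ of $m-1$ symbols and a set $B$ of $n-m+1$ symbols. Let $X$ consist
of the worlds $e_r$ for $r\in R$ and the world whose true symbols are those in $B$. Then
$X$ is thin. For distinct $p,q\in B$, the model $X\cup\{e_p,e_q\}$ shatters $(p,q)$ and
no other pair. Let $\Y$ consist of these models and the proper subsets of $X$. No
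$Y\in\Y$ satisfies $X\preceq Y$. But by Theorem~\ref{cap}, $\Y$ forces $X$ as soon as
$\binom{n-m+1}2>f(m)$. For fixed $\varepsilon\in(0,2)$ and large $n$, this holds with
$m=\lfloor(2-\varepsilon)\log n/\log\log n\rfloor$.
\end{proof}

\subsection{$\I$ has no normal form of bounded depth}

Literals and atoms have \emph{depth} $0$. The depth of a conjunction is the largest
depth of a conjunct. The depth of $\psi_1\vee\dots\vee\psi_r$, for any $r\geq2$, is one
more than the largest depth of a disjunct. By the proof of Lemma~\ref{down}, every
formula of $\D$ has an equivalent of depth at most $1$.

\begin{theorem}
For every $d$ there is a formula of $\I$ that is not equivalent to any formula of $\I$
of depth at most $d$.
\end{theorem}
\begin{proof}
Fix $m\geq1$. We claim that if $\fo$ has depth at most $d$ and is false in a model $X$
with at most $m$ worlds, then there is a set of at most $(m2^m)^d$ pairs such that every
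model $Y\supseteq X$ of $\fo$ shatters one of them. We use induction on $\fo$. For a
literal there is no such $Y$, for an atom we have Lemma~\ref{atom}, and for a
conjunction we pass to a false conjunct.

Let $\fo=\psi_1\vee\dots\vee\psi_r$. Call $x\in X$ \emph{rare} if $\{x\}$ satisfies fewer
than $m$ of the disjuncts. Suppose $X\subseteq Y=\bigcup_kY_k$ with $Y_k\Vdash\psi_k$.
Partition the rare worlds into possibly empty sets $S_k\subseteq Y_k$. If
$S_k\Vdash\psi_k$ held for all $k$, we could give the other worlds of $X$, one at a
time, to disjuncts that are still unused, because fewer than $m$ disjuncts are in use at
each step. This would give $X\Vdash\fo$.

So for some $k$, the set $Y_k$ includes a nonempty set $S$ of rare worlds such that
$S\nVdash\psi_k$, while all singletons of $S$ satisfy $\psi_k$ by Lemma~\ref{single}.
There are fewer than $m2^m$ possibilities for $(S,k)$. Applying the induction hypothesis
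to each of them proves the claim.

Now choose $m$ with $f(m)>(m2^m)^d$, and put $N=f(m)$ in Theorem~\ref{exact}. Some
formula is true in all the $Y_t$ and false in $X$. By the claim, no formula of depth at
most $d$ has this property.
\end{proof}

\section{Independence of classical formulae}\label{ext}

For $\Ip$ the recursion disappears, and only models with at most two worlds constrain
definability.

\begin{theorem}\label{plus}
A class $\C$ is definable in $\Ip$ if and only if the following conditions hold.
\begin{enumerate}
\item $\emptyset\in\C$, and $\{a\}\in\C$ whenever $a\in Y\in\C$.
\item For every two-world model $X\notin\C$, the worlds outside $X$ can be coloured red
and blue so that every $Y\in\C$ including $X$ has a red world and a blue world.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\fo$ define $\C$. The first condition is Lemma~\ref{single}. For the second, let
$X=\{a,b\}\notin\C$. We may assume that some member of $\C$ includes $X$, so that
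$\{a\},\{b\}\in\C$. Let $\bar\alpha\ind_{\bar\theta}\bar\beta$ be the atom given by
Lemma~\ref{two}. It is false in $X$, so $a$ and $b$ agree on $\bar\theta$ but differ on
$\bar\alpha$ and on $\bar\beta$. Colour a world outside $X$ red if it agrees with $a$ on
$\bar\alpha$, and blue otherwise. Every $Y\in\C$ including $X$ contains witnesses for
$(a,b)$ and for $(b,a)$. Both lie outside $X$; the first is red and the second is blue.

For the converse, let $a\neq b$, and let $R,B$ be disjoint subsets of
$U\setminus\{a,b\}$. Let $\alpha$ and $\beta$ be classical formulae true exactly on
$\{a\}\cup R$ and on $\{a\}\cup B$, respectively. Then
\[
\delta(a,b,R,B):=(\alpha\ind\beta)\vee[a\notin W\text{ and }b\notin W]
\]
is true in $W$ if and only if $\{a,b\}\not\subseteq W$ or $W$ meets both $R$ and $B$.

Assume the two conditions. It suffices to find, for each $X\notin\C$, a formula that is
false in $X$ and true throughout $\C$. If $X=\{a\}$, take $[a\notin W]$. If $X=\{a,b\}$,
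take $\delta(a,b,R,B)$, where $R$ and $B$ are the colour classes. If $|X|=m\geq3$, let
$\psi$ be the conjunction of the formulae $\delta(a,b,\{c\},U\setminus X)$ over all
distinct $a,b,c\in X$. Then $W\Vdash\psi$ if and only if $|W\cap X|\leq1$ or
$X\subsetneq W$. Hence $\psi\vee[\,|W\cap X|\leq m-2\,]$ is true in exactly the models
other than $X$.
\end{proof}

\begin{corollary}
We have $\D<\I<\Ip<\LD\equiv\LI$.
\end{corollary}
\begin{proof}
The first inequality and the equivalence are from \cite{GK16}. The class of all models
other than a given three-world model $X$ is definable in $\Ip$. By Lemma~\ref{pres}, it
is not definable in $\I$ if $X$ lies in a larger thin model, as is possible for
$n\geq3$. Finally, $\LD$ defines every class containing $\emptyset$, including those
that are not closed under singletons.
\end{proof}

\section{The road ahead}\label{ahead}

With Theorem~\ref{main}, each of the four logics compared in \cite{GK16} has an exact
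characterisation of its expressive power. We close with two directions for further work.

\subsection{Small thin models}

For thin models with at least three worlds that lie below the threshold $\mu(n)$, our
criterion remains recursive. Section~\ref{sharp} excludes a normal form of bounded depth
and identifies the numbers $f(m)$ that any other criterion must account for. It does not
exclude every nonrecursive description. It would also be useful to know the complexity
of deciding whether an explicitly listed class is definable in $\I$.

\subsection{Axiomatizations and the modal setting}

Yang and V\"a\"an\"anen \cite{YV17} also asked for a complete axiomatization of
Propositional Independence Logic, which we have not provided. The proof of
Theorem~\ref{plus} gives a conjunctive normal form for $\Ip$ that may be a suitable
starting point. Another natural task is to lift our characterisations to the modal
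independence logics of \cite{KMSV14,KMSV15}.

\end{document}
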